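\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Ei}{{\cal E}_\infty}
\newcommand{\cO}{{\cal O}}
\newcommand{\Ot}{{\cal O}^{top}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Mmu}{\overline{\cal M}_\mu}
\newcommand{\tmf}{{\rm tmf}}
\newcommand{\Tmf}{{\rm Tmf}}
\newcommand{\MF}{{\rm MF}}
\newcommand{\MSpin}{{\rm MSpin}}
\newcommand{\MString}{{\rm MString}}
\newcommand{\el}{{\rm ell}}
\newcommand{\El}{{\rm El}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Spf}{{\rm Spf}}
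\newcommand{\pser}{\langle p\rangle}
\newcommand{\laur}[1]{(\!({#1})\!)}

\title{Strictly commutative models for integral elliptic homology and
topological modular forms at primes dividing the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreck and Stolz used $\HP^2$-bundles to define elliptic homology without inverting $2$. We show that their theory is represented by an $\Ei$-ring spectrum, and that its orientation by spin bordism is an $\Ei$-map. This is the case $N=2$ of a construction which gives, for every squarefree $N\geq 2$, a connective $\Ei$-ring spectrum of topological modular forms of level $N$ with no prime inverted. For $N\geq 3$ its homotopy is the ring of modular forms for $\Gamma_1(N)$ with integer Fourier coefficients. An appendix records a vanishing criterion for maps from $\MSpin$ to $ko$.
\end{abstract}

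\section{Introduction}

Elliptic cohomology theories have been built in two quite different ways. The construction of Landweber, Ravenel and Stong \cite{LRS} starts from bordism and Ochanine's elliptic genus, which takes values in the ring $\Z[1/2][\delta,\varepsilon]$ of modular forms of level $2$. That of Goerss, Hopkins and Miller starts from the moduli of elliptic curves. It produces $\Ei$-ring spectra such as $\tmf$, and with them power operations and symmetric monoidal categories of modules. In both approaches it is customary to invert the level.

There is a classical exception. Let $\el_*(Y)$ be the quotient of $\MSpin_*(Y)$ by the total spaces of those $\HP^2$-bundles, with structure group $PSp(3)$, whose base represents zero in $\MSpin_*(Y)$. Let $h$ be the class of $\HP^2$, and put $\El_*(Y)=\el_*(Y)[h^{-1}]$.

\begin{thm}[Kreck--Stolz \cite{KS}]\label{thm:KS}
The functors $\el_*(-)_{(2)}$ and $\El_*(-)$ are multiplicative homology theories. The class $h$ is not a zero divisor in $\el_*$, and the Atiyah--Bott--Shapiro orientation induces $\el_*/h\cong ko_*$. The Ochanine genus sends $h$ to $\varepsilon$ and induces isomorphisms $\el_*[1/2]\cong\Z[1/2][\delta,\varepsilon]$ and
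\[
\El_*(Y)[1/2]\cong\MSpin_*(Y)\otimes_{\MSpin_*}\Z[1/2][\delta,\varepsilon^{\pm1}].
\]
\end{thm}

This gives no coherence for the multiplication, and no relation to the moduli of elliptic curves at the prime $2$. After inverting $2$ both are understood: Wilson, answering \cite[Question 1.1]{HL}, refined the Ochanine genus to an $\Ei$-map $\MSpin[1/2]\to\tmf_0(2)$ \cite{Wilson}. To our knowledge it has remained open whether the Kreck--Stolz theory and its orientation have $\Ei$-refinements at $2$; the problem is mentioned in \cite{nLab}. Our first aim is to solve it.

A similar problem arises at every level. Let $\MF_*(N)$ be the ring of modular forms for $\Gamma_1(N)$ whose $q$-expansion at $\infty$ has integer coefficients. Meier \cite{Meier} realized $\MF_*(N)[1/N]$ by a connective spectrum of topological modular forms, and Senger \cite{Senger} gave it an $\Ei$ complex orientation. Our second aim is to realize $\MF_*(N)$ itself.

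This ring is the ring of sections of powers of $\omega$ on the stack $\Mmu(N)$ of generalized elliptic curves with an embedding of $\mu_N$. The sheaf of Hill and Lawson \cite{HL} assigns to this stack an $\Ei$-ring spectrum $\Tmf_\mu(N)$. However, the fibers of $\Mmu(N)$ at primes dividing $N$ are not proper. The groups $H^1(\Mmu(N),\omega^k)$ are therefore not finitely generated, and a connective cover does not remove them. Nor can one add the missing points by realizing Drinfeld level structures on Lubin--Tate spectra \cite{Dev}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $N\geq2$ be squarefree. There is a connective $\Ei$-ring spectrum $\tmf_\mu(N)$, with finitely generated homotopy groups, and a factorization of the natural map by $\Ei$-maps
\[
\tmf\to\tmf_\mu(N)\to\Tmf_\mu(N),
\]
with the following properties.
\begin{enumerate}[i)]
\item If $N\geq3$, then the odd homotopy groups of $\tmf_\mu(N)$ vanish, and the second map induces a ring isomorphism $\pi_{2*}\tmf_\mu(N)\cong\MF_*(N)$.
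\item If $N=2$, there is an $\Ei$-map $w\colon\MSpin\to\tmf_\mu(2)$ refining the Ochanine genus.
\item The map $w$ induces an isomorphism $\el_*\cong\pi_*\tmf_\mu(2)$ and isomorphisms of multiplicative homology theories
\[
\el_*(Y)_{(2)}\cong\tmf_\mu(2)_*(Y)_{(2)},\qquad
\El_*(Y)\cong\tmf_\mu(2)[h^{-1}]_*(Y).
\]
\end{enumerate}
\end{thm}

The construction at a prime $p$ only requires that $p^2\nmid N$. For general $N$ the proof thus applies after inverting the primes whose squares divide $N$. We prove nothing at those primes, and we make no uniqueness claim.

The method at a prime $p$, with $N=pM$, is as follows. Modulo $p$, the proper regular model of the modular curve has two components, and $\Mmu(N)$ meets only one of them. We show that the functions on a formal neighborhood of the other component are realized by the $C_p$-Tate construction on \emph{connective} topological modular forms of level $M$, up to a correction coming from forms of weight one. This Tate construction replaces the $K(2)$-local term in a chromatic fracture square, and the gluing map comes from the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS}.

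Several ingredients are due to others. Fracture squares followed by connective covers, together with rational gluing, are used by Lawson and Naumann \cite{LN} for $\tmf_1(3)$ at the prime $2$. Bailey and Ricka \cite{BR} split the spectrum $\tmf^{tC_2}$ into suspensions of $ko$, in the same pattern as the $2$-local Kreck--Stolz spectrum. Related Tate constructions occur in $C_2$-equivariant $ko$ and ${\rm TMF}$ \cite{GHIR,Chua}. Our orientation of $\tmf^{tC_2}$ is a real version of the sharp construction of Ando, French and Ganter \cite{AFG}, whose $\Ei$-form and relation to the Frobenius are due to Carmeli and Luecke \cite{CL}.

The paper is organized as follows. Section~\ref{sec:moduli} contains the algebraic geometry. Section~\ref{sec:spectra} constructs the spectra, and Section~\ref{sec:orientation} constructs the orientation. Section~\ref{sec:homology} compares the result with the Kreck--Stolz theory at $2$, and Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}. The appendix supplies an Adams spectral sequence argument needed in Section~\ref{sec:homology}.

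\begin{conv}
Limits of spectra are homotopy limits, and Tate constructions on ring spectra are formed for the trivial action. A spectrum is \emph{even} if its odd homotopy groups vanish. Forms of weight $k$ have degree $2k$. For a formal group law we write $\pser(z)=[p](z)/z$.
\end{conv}

\section{The $p$-localized moduli $\Mmu(N)_{(p)}$}\label{sec:moduli}

The stack $\Mmu(N)$ classifies generalized elliptic curves $E$ with an embedding $\mu_N\to E^{sm}$ that meets every component of every geometric fiber. It is smooth over $\Z$ with geometrically irreducible fibers, it is a scheme for $N\geq5$, and $H^0(\Mmu(N),\omega^k)=\MF_k(N)$ \cite[\S\S9.3, 12.3]{DI}. Over $\Z[1/N,\zeta_N]$ it is isomorphic to $\overline{\cM}_1(N)$.

From here through Section~\ref{sub:gluing} we fix a prime $p$ with $N=pM$ and $p\nmid M$, and put $\cM=\Mmu(M)_{(p)}$. Near its fiber at $p$, the stack $\Mmu(N)$ is \'etale over $\Mmu(M)$. Hence $\Mmu(N)$ is log-\'etale over the moduli of generalized elliptic curves, and the sheaf $\Ot$ of \cite{HL} can be evaluated on it.

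Let $X$ be the stack over $\Z_{(p)}$ of generalized elliptic curves with an embedding of $\mu_M$ and a Drinfeld $\Z/p$-structure $P$ which together meet all components of all geometric fibers. After adjoining $\zeta_M$ this is the stack of $\Gamma_1(N)$-structures. It is therefore regular and proper, and it is finite and flat over $\cM$ of degree $p^2-1$ \cite[Theorems 1.2.1, 4.1.1]{Conrad}. Let $D\subset X$ be the locus $P=0$, let $\widehat X$ be the formal completion along $D$, and let $U=X\setminus D$. We recall their structure; compare \cite[Chapter 13]{KM}.

\begin{prop}\label{prop:geometry}
\begin{enumerate}[i)]
\item The isogeny $\alpha\colon E\to E'=E/\langle P\rangle$ induces an isomorphism $U\cong\Mmu(N)_{(p)}$ and identifies the formal groups of $E$ and $E'$.
\item The formal stack $\widehat X$ is cut out of the formal group $\widehat E$ over $\cM$ by $\pser(z)=0$, for a local coordinate $z$. The locus $D$ is a Cartier divisor, isomorphic to $\cM_{\F_p}$, with $\cO(-D)|_D\cong\omega$.
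\item We have $X_{\F_p}=(p-1)D+C$, where $C$ is smooth, proper and geometrically irreducible. Moreover $C\setminus D=U_{\F_p}$, and $Z=C\cap D$ is the reduced supersingular divisor of $D$.
\end{enumerate}
\end{prop}

\begin{proof}
On $U$ the point $P$ generates a constant subgroup, so $\alpha$ is \'etale and the kernel of its dual is $\mu_p$. Dividing $E'$ by $\mu_p$ reverses the construction. Both constructions extend over the cusps, as one sees on Tate curves. In particular ${\rm Tate}(q)$, with its standard $\mu_p$, corresponds to $({\rm Tate}(q^p),P=q)$. This gives i).

In $\widehat E$, the Drinfeld condition and the equation $\pser(z)=0$ define closed substacks that are flat over $\Z_{(p)}$ and agree after inverting $p$. So they agree. Since $\pser(0)=p$, we get ii).

Modulo $p$ we have $\pser(z)=z^{p-1}(v_1+zg(z))$, and the Hasse invariant $v_1$ has simple zeros \cite[12.4.3]{KM}. The second factor defines $C$ near $D$. Thus $C\cap D=Z$, and $C$ is smooth along $Z$ with uniformizer $z$. The rest of iii) follows from i).
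\end{proof}

Put $L=\omega(D)$. This line bundle restricts to $\omega$ on $U$ and is trivial on $D$.

If $N\geq5$, then $M\geq2$ or $p\geq5$, so $\cM$ and $X$ are tame. The Kodaira--Spencer isomorphism $\Omega^1_{\cM}\cong\omega^2(-{\rm cusps})$ and Serre duality show that $H^1(\omega^k)=0$ for $k\geq2$, both on $\cM$ and on $\cM_{\F_p}$. The group $H^1(\cM,\cO)$ is torsion-free, because $H^0(\cM_{\F_p},\cO)=\F_p$.

\begin{prop}\label{prop:coherent}
Suppose $N\geq5$. Then $H^0(X,L^k)=\MF_k(N)_{(p)}$ for all $k$, and $H^1(X,L^k)\to H^1(\widehat X,L^k)$ is injective for $k\geq2$.
\end{prop}

\begin{proof}
The inclusion $H^0(X,L^k)\subset H^0(U,\omega^k)=\MF_k(N)_{(p)}$ is an equality after inverting $p$. Since $\cO(-C)\cong\cO((p-1)D)$, the kernel of $L^k|_{X_{\F_p}}\to L^k|_C$ has a filtration with quotients $\omega^{-i}|_D$ for $1\leq i\leq p-1$. These have no sections. Hence a section of $L^k$ that is divisible by $p$ on $U$ is divisible by $p$ on $X$, which proves the first claim.

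For the second it suffices to show that $H^1(X,{\cal F})=0$ for
\[
{\cal F}=L^k(-2D)=\omega^2\otimes L^{k-2}.
\]
By Nakayama's lemma we may restrict to $X_{\F_p}$. There ${\cal F}$ has a filtration with quotients $\omega^{2+i}|_D$ for $0\leq i\leq p-2$, which have no $H^1$, and ${\cal F}(-(p-1)D)|_C$.

Let $d=\deg Z=(p-1)\deg(\omega|_D)$. The map $C\to\cM_{\F_p}$ classifying $E$ has degree $p(p-1)$, so $\deg(\omega|_C)=pd$. Also $\deg\cO(D)|_C=d$. The remaining quotient therefore has degree at least $2pd-(p-1)d=(p+1)d$.

The map $C\to\cM_{\F_p}$ classifying $E'$ has degree $p-1$. It is thus tamely ramified, and it is \'etale away from $Z$. The Riemann--Hurwitz formula gives
\[
\deg\Omega^1_C\leq(p-1)\deg\Omega^1_{\cM_{\F_p}}+(p-2)d<2d+(p-2)d=pd.
\]
Serre duality on $C$ finishes the proof.
\end{proof}

We next describe the overlap of $\widehat X$ with the $p$-completion $U^\wedge_p$. Choose an odd prime $\ell\nmid N$ and put $G=GL_2(\Z/\ell)$. Let $V$ be the affine $G$-cover of the locus of smooth curves in $\cM$ given by full level-$\ell$ structures. Let $\Lambda_0$ be the completion of $\cO(V)$ at the supersingular points, and set
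\[
\widetilde B_0=\big(\Lambda_0\laur{z}/\pser(z)\big)^\wedge_p,\qquad
\partial X=[\Spf(\widetilde B_0)/G].
\]
The point $P$ with coordinate $z$ is nowhere zero over $\widetilde B_0$, so it defines a map $\partial X\to U^\wedge_p$. Modulo $p$, the stack $\partial X$ is the punctured formal neighborhood of $Z$ in $C$. For $N\geq5$, both $U^\wedge_p$ and $\partial X$ are affine formal schemes.

\begin{cor}\label{cor:MV}
Suppose $N\geq5$. The difference of restriction maps
\[
H^0(U^\wedge_p,\omega^k)\oplus H^0(\widehat X,L^k)\to H^0(\partial X,\omega^k)
\]
has kernel $\MF_k(N)\otimes\Z_p$, and it is surjective for $k\geq2$.
\end{cor}

\begin{proof}
The sheaf $L^k(\infty D)/L^k$ has the same cohomology on $X$ and on $\widehat X$. Hence $R\Gamma(X,L^k)$ is the pullback of
\[
R\Gamma(U,\omega^k)\to R\Gamma(\widehat X,L^k(\infty D))\leftarrow R\Gamma(\widehat X,L^k).
\]
Now take derived $p$-completions. The right-hand term is already complete. The middle term becomes $H^0(\partial X,\omega^k)$, as can be checked modulo $p$ from the factorization of $\pser(z)$. Since $X$ is proper, its cohomology is tensored with $\Z_p$. The long exact sequence and Proposition~\ref{prop:coherent} give the result.
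\end{proof}

The remaining cases are $N=p=2$ and $N=p=3$, where we use equations. Put $m=4$ if $p=2$, and $m=3$ if $p=3$. Consider a Weierstrass cubic with a chosen invariant differential and a nowhere zero point $P$ of its smooth locus such that $pP=0$. It can be written, with $P=(0,0)$ and $a_m$ invertible, as
\begin{equation}\label{eq:normal}
\begin{aligned}
y^2+a_1xy&=x^3+a_2x^2+a_4x &&(p=2),\\
y^2+a_1xy+a_3y&=x^3 &&(p=3).
\end{aligned}
\end{equation}
For $p=3$ this form is unique. For $p=2$ it is unique up to $y\mapsto y+sx$, which fixes $a_4$ and replaces $(a_1,a_2)$ by $(a_1+2s,a_2-sa_1-s^2)$. The equations with $a_2=0$ thus form a finite flat double cover, whose algebra has basis $1,s$. We call this the \emph{standard cover}. For $p=3$ the standard cover is the identity.

On the standard cover put $t=a_m/a_1^m$. V\'elu's formulas give
\[
\frac1{j(E')}=\frac{t(1-64t)^2}{(1+192t)^3}\quad(p=2),\qquad
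\frac1{j(E')}=\frac{t(1-27t)^3}{(1+216t)^3}\quad(p=3).
\]
Both expressions are congruent to $t$ modulo $p$. The stack $\Mmu(p)^\wedge_p$ is a $\{\pm1\}$-gerbe over $\Spf\,\Z_2[j^{-1}]^\wedge_2$ if $p=2$, and is $\Spf\,\Z_3[j^{-1}]^\wedge_3$ if $p=3$. It follows that $U^\wedge_p$ is described by the equations (\ref{eq:normal}) with $a_1$ invertible and $a_m$ arbitrary. As $Z$ is the point $t=\infty$, the standard covers of $U^\wedge_p$ and $\partial X$ have coordinate rings
\begin{equation}\label{eq:covers}
\Z_p[t]^\wedge_p\qquad\text{and}\qquad\Z_p\laur{t^{-1}}^\wedge_p.
\end{equation}
The $q$-expansions satisfy $a_1=\pm1+O(q)$ and $t=q+O(q^2)$. Consequently
\[
\MF_*(2)_{(2)}=\Z_{(2)}[a_1^2,a_4],\qquad \MF_*(3)_{(3)}=\Z_{(3)}[a_1,a_3].
\]
In level $2$ we have $a_4=\varepsilon$, since $\varepsilon$ is the form of weight $4$ with expansion $q+O(q^2)$ \cite{Zagier}.

\section{Constructing the spectra}\label{sec:spectra}

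Put $A=\Tmf_\mu(N)^\wedge_p=\Ot(U^\wedge_p)$. In this section we construct $\Ei$-ring spectra $T$ and $B$ realizing the functions on $\widehat X$ and $\partial X$, together with maps
\[
A\to B\leftarrow T.
\]
We then truncate the pullback and glue it to the spectrum known away from $N$.

We will use the following from \cite[Section 2.1]{Meier}. Let $R$ be a connective $\Ei$-ring spectrum with $\eta=0$ and with $\pi_0R$ a localization of $\Z$. Then $\tau_{\leq1}R\to H\pi_0R$ has an $\Ei$-section. Pulling back along it gives an $\Ei$-map $R'\to R$ which is an isomorphism on $\pi_i$ for $i\neq1$, with $\pi_1R'=0$. Any $\Ei$-map $\tmf\to R$ lifts to $R'$, because $\tau_{\leq1}\tmf=\tau_{\leq1}\mathbb S$.

Meier also shows that $\eta$ vanishes in $\pi_1\Tmf_1(n)=H^1(\overline\cM_1(n)[1/n],\omega)$ for $n\geq2$. By faithfully flat base change, it vanishes in $\pi_1\Tmf_\mu(n)[1/n]$ as well.

\subsection{The Tate construction}\label{sub:tate}

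Let $S=\tau_{\geq0}\Ot(\cM)$. Suppose first that $N\geq5$. Then the only odd homotopy group of $S$ that can be nonzero is
\[
\Pi=\pi_1S=H^1(\cM,\omega).
\]
The spectrum $S'$ is thus even, and its homotopy is torsion-free.

Recall that $\pi_i(HQ)^{tC_p}$ is $Q/p$ for even $i$ and the $p$-torsion $Q[p]$ for odd $i$. By the Tate spectral sequence, the Tate construction on a bounded below even spectrum with torsion-free homotopy is even.

\begin{prop}\label{prop:tate}
For $N\geq5$, the natural map factors by $\Ei$-maps $(S')^{tC_p}\to T\to S^{tC_p}$, where $T$ is even and
\[
\pi_{2k}T\cong\pi_{2k}S^{tC_p}\cong H^0(\widehat X,L^k).
\]
\end{prop}

\begin{proof}
Let $V_1,V_2\subset\cM$ be the nonvanishing loci of $c_4$ and $\Delta$, and let $V_{12}$ be their intersection. These are tame stacks with affine coarse spaces. So each $S_i=\tau_{\geq0}\Ot(V_i)$ is even, and hence has a complex orientation $u$. We have
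\[
\pi_0S_i^{\mathbb{CP}^\infty_+}=\prod_{j\geq0}H^0(V_i,\omega^j)u^j=\cO(\widehat E|_{V_i}).
\]
The class $u$ generates $\omega^{-1}$ tensored with the ideal of the zero section, so it trivializes $L^{-1}$ on $\widehat X|_{V_i}$. Proposition~\ref{prop:geometry} ii) now gives
\[
\pi_{2*}S_i^{tC_p}=(\pi_*S_i)\laur{u}/\pser(u)=H^0(\widehat X|_{V_i},L^*),
\]
and this identification does not depend on $u$. Let $W=S_1\times_{S_{12}}S_2$. The Tate construction is exact, so $\pi_{2k}W^{tC_p}=H^0(\widehat X,L^k)$.

There is a cofiber sequence $S\to W\to\Sigma^{-1}HQ$ with $Q=H^1(\cM,\cO)$. As $Q$ is torsion-free, $(\Sigma^{-1}HQ)^{tC_p}$ has homotopy only in odd degrees. The composite $\Sigma^{-1}S_{12}\to W\to\Sigma^{-1}HQ$ is the desuspension of
\[
S_{12}\to H\cO(V_{12})\to HQ.
\]
Both of these maps are surjective on the even homotopy of Tate constructions. Therefore $\pi_{2k}S^{tC_p}\cong\pi_{2k}W^{tC_p}$.

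It remains to remove the odd homotopy of $S^{tC_p}$. The map $\tau_{\leq1}S\to H\Z_{(p)}$ is a square-zero extension \cite[7.4.1.28]{HA} with a section, so it is the trivial extension $H\Z_{(p)}\oplus\Sigma H\Pi$. Its Tate construction is the trivial square-zero extension $K\oplus J$, where $K=H\Z^{tC_p}$ and $J=(\Sigma H\Pi)^{tC_p}$. Since $\pi_*K=\F_p[u^{\pm1}]$ is a graded field, $J$ splits as a sum of $K$-modules $J^{ev}\oplus J^{odd}$, with homotopy in even and odd degrees respectively. Define $T$ as the pullback of $\Ei$-ring spectra
\[
T=S^{tC_p}\times_{K\oplus J}(K\oplus J^{ev}).
\]
There are cofiber sequences
\[
(S')^{tC_p}\to T\to J^{ev},\qquad T\to S^{tC_p}\to J^{odd}.
\]
The first shows that $T$ is even. By the second, we need only show that $S^{tC_p}\to J$ is surjective on odd homotopy. The map $\Sigma^{-1}\tau_{\geq2}S_{12}\to W$ lifts to $S$, and its composite to $\Sigma H\Pi$ is the desuspension of
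\[
\tau_{\geq2}S_{12}\to\Sigma^2H\big(H^0(V_{12},\omega)\big)\to\Sigma^2H\Pi.
\]
As before, both maps are surjective on the even homotopy of Tate constructions.
\end{proof}

For $N=p\in\{2,3\}$ we have $S=\tmf_{(p)}$. In these cases we set $S'=S$ and $T=S^{tC_p}$. Let $F$ be the cofiber $C\eta$ if $p=2$, and the sphere if $p=3$.

The class $\eta\in H^1(\omega)$ is represented by the cocycle $s$. So on any stack of equations (\ref{eq:normal}), the sheaf associated to $F$ is the algebra of the standard cover. Smashing with $F$ therefore has the effect, in descent spectral sequences, of passing to the standard cover.

\begin{prop}\label{prop:tate-small}
For $N=p\in\{2,3\}$ we have $\pi_*(T\wedge F)=\Z_p[a_1]\laur{a_m^{-1}}$, the ring of homogeneous Laurent series with $|a_i|=2i$.
\end{prop}

\begin{proof}
Let $I$ be $\tmf_1(3)_{(2)}$ or $\tmf_1(2)_{(3)}$. By \cite[Sections 4, 5]{Mathew}, $I$ is the smash product of $S$ with a finite complex with even cells. Moreover, the cosimplicial ring $\Gamma^\bullet=\pi_*I^{\wedge_S(\bullet+1)}$ is the \v Cech nerve of a finite flat cover of the stack of Weierstrass cubics with invariant differential, compatibly with formal groups. By the thick subcategory theorem, $S$ lies in the thick tensor ideal generated by $I$. The Tot tower is thus pro-constant \cite[Section 3.3]{MathewGalois}, and its limit is preserved by the Tate construction. We obtain a descent spectral sequence for $T$ from the cosimplicial ring $\Gamma^\bullet\laur{u}/[p](u)$.

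Take $u=-x/y$. Modulo the ideal $\Gamma^n_+$ of positive-degree elements, the cubic is $y^2=x^3$, whose smooth locus is the affine line with coordinate $u$. So $\Gamma^n\laur{u}$ is the graded $\Gamma^n_+$-adic completion of the smooth locus minus the zero section. Hence $\Gamma^n\laur{u}/[p](u)$ is the completion of the scheme of nowhere zero smooth points $P$ with $pP=0$.

These schemes form the \v Cech nerve of a finite flat cover of the stack of equations (\ref{eq:normal}) with $a_m$ invertible. On each of them, the ideals $\Gamma^n_+$ and $(p,a_1)$ have the same radical: both define the locus of cuspidal curves in characteristic $p$. After smashing with $F$, our cosimplicial group is therefore the Amitsur complex of a finite faithfully flat extension of $\Z_{(p)}[a_1,a_m^{\pm1}]$, completed in each degree at $(p,a_1)$. Its cohomology is $\Z_p[a_1]\laur{a_m^{-1}}$, concentrated in cosimplicial degree zero.
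\end{proof}

\subsection{The $K(1)$-local map}

Let $\Lambda=L_{K(2)}\Ot(V)$. This is a finite product of Lubin--Tate spectra, with $\pi_0\Lambda=\Lambda_0$ and an action of $G$. Define
\[
\widetilde B=(\Lambda^{tC_p})^\wedge_p,\qquad B=\widetilde B^{hG}.
\]
The spectrum $\widetilde B$ is even periodic with $\pi_0\widetilde B=\widetilde B_0$. It is $K(1)$-local, because it is $p$-complete and $v_1$ is invertible modulo $p$. The homotopy fixed point spectral sequence for $B$ begins with $H^*(\partial X,\omega^*)$. The map $S\to\Lambda$ induces an $\Ei$-map $T\to B$, which is restriction of functions in the descriptions of Section~\ref{sub:tate}.

Every $\Ei$-ring spectrum $R$ has a natural $\Ei$-map $\varphi\colon R\to R^{tC_p}$, the Tate-valued Frobenius. It is the Tate diagonal followed by multiplication. On the degree-zero cohomology of finite complexes it is given by the total $C_p$-power operation \cite[Section IV.1]{NS}.

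\begin{prop}\label{prop:frobenius}
There is a homotopy commutative square of $\Ei$-ring spectra
\[
\xymatrix{S'\ar[r]^{\varphi}\ar[d]&T\ar[d]\\ A\ar[r]&B}
\]
in which the left map forgets $\mu_p$. The bottom map induces restriction along $\partial X\to U^\wedge_p$ on descent spectral sequences.
\end{prop}

\begin{proof}
We use the description of power operations on Lubin--Tate spectra in \cite[Section 12]{AHS}. The operation
\[
\psi\colon\Lambda_0\to\Lambda_0[\![z]\!]/\pser(z)
\]
classifies $\widehat E/\langle P\rangle$ as a deformation of the Frobenius twist of the special fiber. On $\Lambda^0(\mathbb{CP}^\infty)$ it is pullback along the quotient isogeny.

By the Serre--Tate theorem, $\psi^*E\cong E/\langle P\rangle=E'$. The isogeny $\alpha$ reduces to the relative Frobenius, so it carries the level structures prime to $p$ to their pullbacks along $\psi$. Thus the $G$-equivariant composite
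\[
\Ot(V)\to\Lambda\stackrel{\varphi}{\to}\widetilde B
\]
classifies $E'$ on $\pi_0$. It identifies formal groups, and hence $\pi_2$, by means of $\alpha$.

Since $\widetilde B$ is $K(1)$-local, this map extends uniquely to $L_{K(1)}\Ot(V)=\Ot(V^{ord})$. Let $V^\mu\to V^{ord}$ be the finite \'etale cover of embeddings of $\mu_p$. The kernel of the dual of $\alpha$ gives a $G$-equivariant extension of our ring map to $\cO(V^\mu)\to\widetilde B_0$. The space of extensions of an $\Ei$-map along an \'etale map is the discrete set of extensions on $\pi_0$ \cite[7.5.4.6]{HA}. We thus get a $G$-equivariant $\Ei$-map $\Ot(V^\mu)\to\widetilde B$.

Define $A\to B$ as the composite $A\to\Ot(V^\mu)^{hG}\to B$. It has the stated effect by Proposition~\ref{prop:geometry} i), and the square commutes by naturality of $\varphi$.
\end{proof}

\subsection{Gluing at $p$}\label{sub:gluing}

Let $\widetilde R=A\times_BT$. This is a $p$-complete $\Ei$-ring spectrum, and Proposition~\ref{prop:frobenius} gives an $\Ei$-map $S'\to\widetilde R$.

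\begin{prop}\label{prop:local}
There are a connective $\Ei$-ring spectrum $R_p$ and $\Ei$-maps $\tmf\to R_p\to\widetilde R$, lifting the natural map to $A$, with the following properties.
\begin{enumerate}[i)]
\item If $N\geq3$, then $R_p$ is even, and the map to $A$ identifies $\pi_{2*}R_p$ with $\MF_*(N)\otimes\Z_p$.
\item If $N=2$, then $R_2=\tau_{\geq0}\widetilde R$ and $\pi_*(R_2\wedge C\eta)=\Z_2[a_1,a_4]$. Each $\pi_iR_2$ is finitely generated over $\Z_2$, and $\pi_*R_2\otimes\Q=\MF_*(2)\otimes\Q_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $N\geq5$. The spectra $A$, $B$ and $T$ are even, and the map in their Mayer--Vietoris sequence is that of Corollary~\ref{cor:MV}. So $\pi_{2k}\widetilde R=\MF_k(N)\otimes\Z_p$, and $\pi_{2k-1}\widetilde R=0$ for $k\geq2$. The map from $S'$ gives
\[
H\Z_p=\tau_{\leq1}(S')^\wedge_p\to\tau_{\leq1}\tau_{\geq0}\widetilde R.
\]
Let $R_p$ be the pullback of $\tau_{\geq0}\widetilde R$ along this map. It has the required homotopy. It receives a map from $S'$, and hence from $\tmf$.

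Suppose $N=p\in\{2,3\}$, and put $R_p=\tau_{\geq0}\widetilde R$. By (\ref{eq:covers}) and Proposition~\ref{prop:tate-small}, the Mayer--Vietoris map for $\widetilde R\wedge F$ is
\[
\Z_p[t]^\wedge_p[a_1^{\pm1}]\oplus\Z_p[a_1]\laur{a_m^{-1}}\to\Z_p\laur{t^{-1}}^\wedge_p[a_1^{\pm1}].
\]
Its kernel is $\Z_p[a_1,a_m]$. Its cokernel has basis $a_1^{-i}a_m^{-j}$ for $i,j\geq1$, and contributes only in degrees at most $-9$. This settles $p=3$.

For $p=2$, it shows that $\eta\colon\pi_{i-1}\widetilde R\to\pi_i\widetilde R$ is onto for $-8\leq i<0$. As $\eta^4=0$, we get $\pi_i\widetilde R=0$ for $-5\leq i<0$. Hence $R_2\wedge C\eta=\tau_{\geq0}(\widetilde R\wedge C\eta)$. Finite generation follows by induction on the degree. Rationally $C\eta$ splits, so a dimension count shows that $\pi_*R_2\otimes\Q$ is the part of $\Q_2[a_1,a_4]$ in degrees divisible by $4$.
\end{proof}

\subsection{The rational maps}

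The polynomial case of the next lemma is used for the same purpose in \cite[Section 3.4]{LN}.

\begin{lem}\label{lem:rational}
Let $Y$ and $Y'$ be even rational $\Ei$-ring spectra, with $\pi_*Y$ a smooth or a polynomial $\Q$-algebra. Then homotopy classes of $\Ei$-maps $Y\to Y'$ correspond bijectively to graded ring maps $\pi_*Y\to\pi_*Y'$. The components of the mapping space are simply connected.
\end{lem}

\begin{proof}
Resolve $Y$ by free rational $\Ei$-ring spectra. The resulting obstruction groups and $E_2$-term are the Andr\'e--Quillen cohomology groups of $\pi_*Y$ with coefficients in shifts of $\pi_*Y'$ \cite{JN}. They vanish in positive cohomological degree. So $\pi_0$ is the set of ring maps, and $\pi_1$ consists of derivations of odd degree, which are zero.
\end{proof}

Now let $N\geq2$ be squarefree and let $p$ run through its prime divisors. Write $A_p$ for $A$. Let $R^\circ$ be obtained from $\tau_{\geq0}\Tmf_\mu(N)[1/N]$ by removing $\pi_1$. It is an even $\Ei$-algebra over $\tmf$ with homotopy $\MF_*(N)[1/N]$.

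\begin{thm}\label{thm:global}
There is a connective $\Ei$-ring spectrum $R$ with finitely generated homotopy groups, with $R[1/N]\simeq R^\circ$, and with $R^\wedge_p\simeq R_p$ for $p\mid N$. The natural map factors as $\tmf\to R\to\Tmf_\mu(N)$, compatibly with the maps already defined.
\end{thm}

\begin{proof}
For any form $f$ of positive weight, the ring $\MF_*(N)_\Q[f^{-1}]$ is smooth. For $N\geq5$ it is the coordinate ring of a $\mathbb G_m$-torsor over a smooth curve. For $N=2,3$ it is a localized polynomial ring.

We first construct an $\Ei$-map $R^\circ\to R_p[1/p]$ inducing the inclusion on modular forms. For $Y=R^\circ_\Q$ or $Y=R_p[1/p]$, put
\[
\Gamma Y=\tau_{\geq0}\big(Y[c_4^{-1}]\times_{Y[(c_4\Delta)^{-1}]}Y[\Delta^{-1}]\big).
\]
Its homotopy groups are the cohomology groups of the $\omega^k$ in characteristic zero. So $Y\to\Gamma Y$ is an isomorphism on homotopy except in degree $1$, and $Y=\Gamma Y\times_{\tau_{\leq1}\Gamma Y}H\pi_0Y$. Lemma~\ref{lem:rational} gives a map between the two cospans, and hence a map $R^\circ_\Q\to\Gamma(R_p[1/p])$. This lifts to $R_p[1/p]$, because $\tau_{\leq1}R^\circ_\Q=H\Q$ is the initial rational $\Ei$-ring spectrum.

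Define $R$ as the pullback of the top row of the following diagram.
\[
\xymatrix{
R^\circ\ar[r]\ar[d]&\prod_pR_p[1/p]\ar[d]&\prod_pR_p\ar[l]\ar[d]\\
\Tmf_\mu(N)[1/N]\ar[r]&\prod_pA_p[1/p]&\prod_pA_p\ar[l]}
\]
The Mayer--Vietoris map of the top row is surjective, since $\Z[1/N]+\prod_p\Z_p=\prod_p\Q_p$. The assertions about $R$ itself follow.

The pullback of the bottom row is $\Tmf_\mu(N)$, and the right square commutes. The two maps $R^\circ\to A_p[1/p]$ in the left square agree on homotopy. They invert a lift $f$ of a power of the Hasse invariant, so they factor through $R^\circ_\Q[f^{-1}]$. They are therefore homotopic by Lemma~\ref{lem:rational}, and we obtain $R\to\Tmf_\mu(N)$.

Finally apply the lemma to $\tmf_\Q$, which has homotopy $\Q[c_4,c_6]$. The statement about $\pi_0$ shows that the maps from $\tmf$ to $R^\circ$ and to the $R_p$ glue to a map $\tmf\to R$. The statement about $\pi_1$, with target $\prod_pA_p[1/p]$, shows that the composite to $\Tmf_\mu(N)$ is the natural map.
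\end{proof}

\section{Constructing the orientation}\label{sec:orientation}

In this section and the next, $N=p=2$, and $KO$ is $2$-completed. Thus $T=\tmf^{tC_2}$ and $A=L_{K(1)}\tmf$. Let $c\colon A\to KO$ be the $K(1)$-localization of the $\Ei$-map $\tmf_{(2)}\to ko_{(2)}$ of \cite[Theorem 1.2]{LN}. It sends a modular form to its constant term.

We write the characteristic series of an orientation as $\exp(2\sum g_kx^k/k!)$, where $k$ runs through even integers. Fix an $\Ei$-map $\sigma\colon\MString\to\tmf$ with $g_k=G_k$ for $k\geq4$ \cite{AHR}. Here $G_k$ is the Eisenstein series with constant term $-B_k/2k$. The Atiyah--Bott--Shapiro orientation is an $\Ei$-map with $g_k=-B_k/2k$ \cite{AHR}. The Ochanine genus has
\[
g_k=\widetilde G_k=2G_k(q^2)-G_k(q)
\]
for $k\geq2$ \cite{Zagier}.

\begin{lem}\label{lem:units}
Let $Y$ be a $K(1)$-local $\Ei$-ring spectrum. Restriction is a bijection from homotopy classes of $\Ei$-maps $\MSpin\to Y$ to those of $\Ei$-maps $\MString\to Y$. If nonempty, this set is a torsor under
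\[
[bstring,gl_1Y]\cong[KO,Y],
\]
naturally in $Y$.
\end{lem}

\begin{proof}
These orientations are the nullhomotopies of $\Sigma^{-1}bspin\to gl_1Y$ and of $\Sigma^{-1}bstring\to gl_1Y$. By \cite[Theorem 4.11]{AHR}, the fiber of $gl_1Y\to L_1gl_1Y$ has torsion homotopy which vanishes above degree $1$. So the fiber of $gl_1Y\to L_{K(1)}gl_1Y$ has no homotopy above degree $2$. We may therefore replace $gl_1Y$ by $L_{K(1)}gl_1Y$, which the Bousfield--Kuhn functor identifies naturally with $Y$. Now use $L_{K(1)}bstring\simeq L_{K(1)}bspin\simeq KO$.
\end{proof}

The group $[KO,KO]$ consists of the measures on $\Z_2^\times/\{\pm1\}$, which act on homotopy through their moments \cite{AHR}. In particular, a self-map of $KO$ vanishing on $\pi_{4k}$ for all $k\geq2$ is null.

\begin{lem}\label{lem:cofiber}
Let $B/A$ be the cofiber of $A\to B$. A map $KO\to B/A$ which vanishes on $\pi_{4k}\otimes\Q$ for all $k\geq2$ is null.
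\end{lem}

\begin{proof}
A $2$-completed wedge of copies of $KO$ is a retract of the corresponding product. It therefore suffices to show that $B/A$ is such a wedge.

By \cite{Laures}, $A$ is such a wedge, and $\pi_0A=\Z_2[j^{-1}]^\wedge_2=\Z_2[t]^\wedge_2$. In particular, the unit extends to a map $i\colon KO\to A$.

By (\ref{eq:normal}) and (\ref{eq:covers}), the descent spectral sequence for $B$ has $E_2$-term $B_0[a_1^{\pm2},\eta]/(2\eta)$, where $B_0=\Z_2\laur{t^{-1}}^\wedge_2$. The differential $d_3(a_1^2)=\eta^3$ leaves nothing above filtration $2$. Differentials are derivations with values in groups killed by $2$, and $B_0/2=\F_2\laur{t^{-1}}$ is generated by squares and the permanent cycle $t$. Hence $\pi_0B\to B_0$ is onto.

Extend the powers of $t$ to a family $b_\nu\in\pi_0B$ reducing to a basis of $B_0/2$. The products $b_\nu\cdot i$ define a map $(\bigvee KO)^\wedge_2\to B$. After smashing with $C\eta\wedge C2$, both sides are even and this map is an isomorphism on $\pi_0$. The complex $C\eta\wedge C2$ has a $v_1$-self-map of degree $2$ \cite{DM}, which acts invertibly on both sides. So the map is an equivalence. For the same reason, the summands indexed by the $t^n$ with $n\geq0$ map by an equivalence to $A$. The remaining summands give $B/A$.
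\end{proof}

We next orient $T$, adapting the sharp construction of \cite{AFG,CL}. Write $\pi_*H\F_2^{tC_2}=\F_2[e^{\pm1}]$ with $|e|=-1$, and let $\rho\colon T\to H\F_2^{tC_2}$ be induced by $\tmf\to H\F_2$.

\begin{prop}\label{prop:sharp}
There is an $\Ei$-map $w_T\colon\MSpin\to T$ with the following properties.
\begin{enumerate}[i)]
\item Its characteristic series has $g_k=2G_k-\varphi(G_k)$ for $k\geq4$.
\item The Thom class that $\rho w_T$ assigns to a virtual spin bundle $\xi$ is the mod-$2$ Thom class divided by $\sum_i{\rm w}_i(\xi)e^{-i}$, where the ${\rm w}_i$ are the Stiefel--Whitney classes.
\end{enumerate}
\end{prop}

\begin{proof}
Let ${\cal C}$ be the category of perfect $\tmf$-modules with Borel $C_2$-action. Let ${\cal D}$ be its quotient by the thick tensor ideal of induced objects. This is a symmetric monoidal category whose unit has endomorphism $\Ei$-ring $T$ \cite[Section I.3]{NS}. Let $\lambda$ be the sign representation.

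Tensoring with $1-\lambda$ is a map of spectra $bspin\wedge BC_2\to ko$. Its source is $4$-connected, so it lifts uniquely to $bstring$. Thus $\sigma$ gives a nullhomotopy of the map
\[
bspin\to{\rm pic}({\cal C}),\qquad\xi\mapsto\tmf\wedge S^{\xi-\xi\lambda}.
\]
For a real vector space $\xi$, the inclusion $a_\xi\colon S^0\to S^{\xi\lambda}$ is natural and symmetric monoidal. It becomes invertible in ${\cal D}$, because its cofiber is a finite free $C_2$-complex. After group completion, it gives a nullhomotopy of the map $ko\to{\rm pic}({\cal D})$ sending $\xi$ to $\tmf\wedge S^{\xi\lambda}$.

The sum of these two nullhomotopies is a nullhomotopy of $bspin\to bgl_1T$. This defines $w_T$. For $\xi$ of virtual rank zero over a finite complex, its Thom class is
\begin{equation}\label{eq:sharp}
w_T(\xi)=\sigma(\xi-\xi\lambda)\,a_\xi^{-1}.
\end{equation}
In mod-$2$ cohomology, $a_\xi$ gives the Euler class $\sum_i{\rm w}_i(\xi)e^{-i}$ of $\xi\lambda$. This proves ii).

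Now let $\xi$ be a string bundle of virtual rank zero over $S^{2k}$, with $k\geq4$. Over $S^{2k}\times BC_2$, string structures relative to $*\times BC_2$ are unique. The Tate diagonal of $S^\xi$ is induced by the inclusion of the fixed points in $S^\xi\wedge S^\xi=S^{\xi+\xi\lambda}$. Since $\sigma$ is an $\Ei$-map, the equivariant square of $\sigma(\xi)$ is $\sigma(\xi+\xi\lambda)$. Hence
\[
\varphi(\sigma(\xi))=\sigma(\xi+\xi\lambda)\,a_\xi.
\]
Multiplying by (\ref{eq:sharp}) gives $w_T(\xi)\cdot\varphi(\sigma(\xi))=\sigma(\xi)^2$. Comparing each factor with the rational Thom class gives $g_k+\varphi(G_k)=2G_k$.
\end{proof}

\begin{thm}\label{thm:orientation}
There is an $\Ei$-map $w\colon\MSpin\to R$ refining the Ochanine genus. Its composite to $T$ is $w_T$, and its composite to $KO$ is the Atiyah--Bott--Shapiro orientation.
\end{thm}

\begin{proof}
Let $w_B$ be the composite of $w_T$ with $T\to B$. By Propositions~\ref{prop:frobenius} and~\ref{prop:sharp}, its coefficients for $k\geq4$ are $2G_k(E)-G_k(E')$. This is the restriction of the level-$2$ form $\widetilde G_k$, and so lies in the image of $\pi_*A\otimes\Q$.

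Let $\sigma_A$ be the string orientation of $A$ induced by $\sigma$. Its image in $B$ differs from $w_B|_{\MString}$ by a class in $[bstring,gl_1B]\cong[KO,B]$. On $\pi_{4k}\otimes\Q$ for $k\geq2$, this class takes values in the image of $\pi_{4k}gl_1A\otimes\Q$. By naturality and Lemma~\ref{lem:cofiber}, its projection to $[KO,B/A]$ vanishes. It therefore lifts to $[KO,A]$.

Modify $\sigma_A$ by this lift. By Lemma~\ref{lem:units}, we obtain a spin orientation $w_A$ of $A$ whose image in $B$ is homotopic to $w_B$. The pair $(w_A,w_T)$ defines an $\Ei$-map $\MSpin\to\widetilde R$, which lifts to the connective cover $R_2$.

For $k\geq4$, the coefficients of $cw_A$ are the constant terms $-B_k/2k$. By Lemma~\ref{lem:units} and the description of $[KO,KO]$, the map $cw_A$ is the Atiyah--Bott--Shapiro orientation. So the remaining coefficient $g_2\in\pi_4R_2\otimes\Q=\Q_2\,a_1^2$ has the same constant term as $\widetilde G_2$, and hence equals it. Our orientation of $R_2$ thus refines the Ochanine genus.

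Finally, $R^\circ=\tmf_0(2)$, and Wilson constructed an $\Ei$-map $\MSpin\to\tmf_0(2)$ with $g_k=\widetilde G_k$ \cite{Wilson}. The two resulting maps $\MSpin\to R_2[1/2]$ agree on homotopy, so they are homotopic by Lemma~\ref{lem:rational}. They glue to give $w$.
\end{proof}

\section{The homology computation}\label{sec:homology}

All spectra in this section are $2$-localized. By \cite{ABP}, the Atiyah--Bott--Shapiro map has a section $\iota\colon ko\to\MSpin$. The products $h^k\cdot\iota$ define a map
\[
\gamma\colon\bigvee_{k\geq0}\Sigma^{8k}ko\to\MSpin.
\]
By Theorem~\ref{thm:KS} and Adams representability, the quotient $\MSpin_*(-)\to\el_*(-)$ is induced by a map of spectra $\kappa\colon\MSpin\to\el$.

\begin{prop}\label{prop:splitting}
Both $\kappa\gamma$ and $w\gamma$ are equivalences.
\end{prop}

\begin{proof}
The first claim holds because $h$ is not a zero divisor in $\el_*$ and $\iota$ induces $ko_*\cong\el_*/h$.

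For the second, both spectra are of finite type, so we may $2$-complete and smash with $C\eta$. The class $h$ acts on $\pi_*(R_2\wedge C\eta)=\Z_2[a_1,a_4]$ as $\varepsilon=a_4$. It thus suffices to show that the first map in
\[
ku_*\otimes\Z_2\stackrel{w\iota}{\longrightarrow}\Z_2[a_1,a_4]/(a_4)\stackrel{c}{\longrightarrow}KU_*\otimes\Z_2
\]
is an isomorphism. The composite is an isomorphism in nonnegative degrees by Theorem~\ref{thm:orientation}. Each of the three groups is free of rank one in each even nonnegative degree, so the claim follows.
\end{proof}

The universal $\HP^2$-bundle has a class in $\MSpin^{-8}(BPSp(3))$, whose restriction to the base point is $h$. Subtracting $h$ gives a map $\Psi_0\colon\Sigma^8BPSp(3)\to\MSpin$, which extends to a module map
\[
\Psi\colon\MSpin\wedge\Sigma^8BPSp(3)\to\MSpin.
\]
By the definition of $\el$, the kernel of $\kappa_*$ on the homology of any space is the image of $\Psi_*$. By stability and passage to colimits, the same holds for the homology of any spectrum, and in particular for $H\F_2$.

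\begin{prop}\label{prop:modtwo}
The composite $w\Psi$ is zero in mod-$2$ homology.
\end{prop}

\begin{proof}
Let $\xi$ be the vertical tangent bundle of an $\HP^2$-bundle over a finite complex. By Proposition~\ref{prop:sharp} ii), applied to $-\xi$, the map $\rho w$ sends the class of this bundle to the fiber integral of $\sum_i{\rm w}_i(\xi)e^{-i}$. The bundle $\xi$ has rank $8$, so only ${\rm w}_8$ contributes. The integral is $\chi(\HP^2)e^{-8}=e^{-8}$. Hence $\rho w(h)=e^{-8}$, and $\rho w\Psi_0$ is null on every finite skeleton.

The spectrum $H\F_2^{tC_2}$ is a product of Eilenberg--Mac Lane spectra. The component of $\rho$ in $H^{8k}(R;\F_2)$ is nonzero on the spherical class $h^k$, so it is indecomposable over the Steenrod algebra. By Proposition~\ref{prop:splitting}, $H^*(R;\F_2)$ has exactly one generator in each degree $8k$ and no others. These components therefore generate it. It follows that $w\Psi_0$ is zero in mod-$2$ homology. Since $w$ is multiplicative, so is $w\Psi$.
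\end{proof}

\begin{thm}\label{thm:comparison}
For every space $Y$, the $2$-local map $w_*\colon\MSpin_*(Y)\to R_*(Y)$ is surjective and has the same kernel as $\kappa_*$.
\end{thm}

\begin{proof}
Consider the map
\[
g=w\circ\big(1-\gamma(\kappa\gamma)^{-1}\kappa\big)\colon\MSpin\to R.
\]
In any homology theory, the map in parentheses takes values in the kernel of $\kappa_*$. So $g$ is zero in mod-$2$ homology by Proposition~\ref{prop:modtwo}. It is zero in rational homology, because the Ochanine genus factors through $\el_*$.

By Proposition~\ref{prop:splitting}, $R_2\simeq\prod_k\Sigma^{8k}ko^\wedge_2$. Proposition~\ref{prop:detection} now shows that the composite of $g$ with $R\to R_2$ is null. For finite $Y$, the groups $R_*(Y)$ are finitely generated over $\Z_{(2)}$ and so embed in $(R_2)_*(Y)$. Hence
\[
w_*=(w\gamma)_*(\kappa\gamma)_*^{-1}\kappa_*
\]
for finite $Y$, and therefore for all $Y$. The first two factors on the right are isomorphisms, and $\kappa_*$ is onto.
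\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We return to integral spectra, and define $\tmf_\mu(N)$ to be the spectrum $R$ of Theorem~\ref{thm:global}.

\begin{proof}
Theorem~\ref{thm:global} gives connectivity, finite generation and the factorization.

If $N\geq3$, then $R^\circ$ and all the $R_p$ are even. The Mayer--Vietoris sequence shows that $R$ is even, with
\[
\pi_{2*}R=\MF_*(N)\otimes\Big(\Z[1/N]\times_{\prod_p\Q_p}\textstyle\prod_p\Z_p\Big)=\MF_*(N).
\]
This proves i). Part ii) is Theorem~\ref{thm:orientation}.

The $2$-local statement in iii) is Theorem~\ref{thm:comparison}. For the other two statements, we must show that the maps
\[
\MSpin_*\to\pi_*R,\qquad \MSpin_*(Y)[h^{-1}]\to R[h^{-1}]_*(Y)
\]
are onto, with the same kernels as the quotient maps to $\el_*$ and $\El_*(Y)$. This can be checked after localizing at $2$ and after inverting $2$. At $2$ it follows from Theorem~\ref{thm:comparison}.

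After inverting $2$ we have $\pi_*R[1/2]=\Z[1/2][\delta,\varepsilon]$, which is $\el_*[1/2]$ by Theorem~\ref{thm:KS}. The ring map $w$ also induces a natural transformation
\[
\MSpin_*(Y)\otimes_{\MSpin_*}\Z[1/2][\delta,\varepsilon^{\pm1}]\to R[1/2][h^{-1}]_*(Y).
\]
By Theorem~\ref{thm:KS}, the source is the homology theory $\El_*(Y)[1/2]$. The transformation is an isomorphism for a point, and hence for all $Y$.

All of these isomorphisms are multiplicative, because the products on both sides are induced from that of $\MSpin$.
\end{proof}

\appendix
\section{Appendix: Maps from $\MSpin$ to $ko$}

The following criterion is an application of the methods of Adams and Priddy \cite{AP}. We work $2$-locally, and write ${\cal A}$ for the Steenrod algebra and ${\cal A}(1)$ for the subalgebra generated by $Sq^1$ and $Sq^2$.

\begin{prop}\label{prop:detection}
A map $f\colon\MSpin\to\Sigma^{8k}ko^\wedge_2$ which is zero in mod-$2$ homology and in rational homology is null.
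\end{prop}

\begin{proof}
The Adams spectral sequence for maps from $\MSpin$ to $ko^\wedge_2$ has
\[
E_2={\rm Ext}_{{\cal A}(1)}(\F_2,H^*\MSpin).
\]
This is finite in each bidegree, so the spectral sequence converges strongly.

Let ${\cal J}={\cal A}(1)/{\cal A}(1)Sq^3$. By \cite{ABP}, $H^*\MSpin$ is a sum of suspensions of ${\cal A}$, of ${\cal A}/\!/{\cal A}(1)$, and of ${\cal A}/\!/{\cal A}(1)\otimes{\cal J}$. Its $Sq^1$-homology lies in degrees divisible by $4$. By \cite[Section 3]{AP} (see also \cite[Lemma 3.1]{BR}), the ${\cal A}(1)$-module ${\cal A}/\!/{\cal A}(1)$ is a sum of a free module and finite stably invertible modules. Each of the latter is a suspended syzygy or cosyzygy of $\F_2$ or ${\cal J}$. The same therefore holds for $H^*\MSpin$.

Thus in positive filtration, $E_2$ is a sum of regraded portions of the stable Ext charts of $\F_2$ and ${\cal J}$. In each of the two ordinary Ext charts, the infinite $h_0$-towers occupy a single congruence class of stems modulo $4$. Normalize this class to be $0$. Those stems then contain nothing else, and all other elements lie in stems congruent to $1$ or $2$. The negative half of the stable chart is dual to the ordinary chart under $n\mapsto-5-n$ on stems, so it contributes nothing to stems divisible by $4$.

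The position of the $Sq^1$-homology shows that all summands of $E_2$ carry this normalization. We conclude that $h_0$ acts injectively on $E_2$ in positive filtration and in stems divisible by $4$.

Suppose that $f$ is not null. It has positive filtration, so it is detected by a class $x\in E_2$ with $h_0^nx\neq0$ for all $n$. This class comes from a finite summand of $H^*\MSpin$. Choose a skeleton $Y$ of a minimal cell structure so large that this is also a summand of $H^*Y$. Then $x|_Y$ still supports an infinite $h_0$-tower.

All torsion in the integral homology of $\MSpin$, and hence of $Y$, has order $2$. So in each stem, the number of towers in the $E_2$-term for $Y$ equals the rank of the corresponding group $ko^*(Y)$. No differential can therefore hit a tower, and $f|_Y$ has infinite order. As $Y$ is finite, $f|_Y$ is nonzero in rational homology. This is a contradiction.
\end{proof}

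\end{document}
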